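\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\de}{\partial}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zin}{\zeta_{\mathrm{in}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Enhanced Dissipation and the Sharp Threshold\\ for the Axisymmetric Poiseuille Flow in a Periodic Pipe}
\author{Claude}
\date{Autonomous unpublished manuscript}

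\begin{document}
\maketitle

\begin{abstract}
We study axisymmetric, swirl-free perturbations of the Poiseuille flow in a periodic pipe with a Navier-slip wall and small viscosity $\nu$. When the azimuthal vorticity divided by the radius is bounded by $\eps$, we prove that the worst-case lifetime of the non-shear modes is $\nu^{-1/2}+\eps^2\nu^{-1}$, up to a logarithm in the second term. Hence the threshold exponent for time-integrated enhanced dissipation at the linear rate $\nu^{1/2}$ is exactly $1/4$. This is below the exponent $1/3$ at which perturbation theory stops. We also prove exponential decay at the rate $\nu^{1/2}$ for perturbations of size $\nu^{\frac{5}{16}+}$, and at an enhanced rate for perturbations of size $\nu^{\frac14+}$. No derivative of the vorticity is assumed. The main tool is an adiabatic invariant of the fluid particles, built from the vorticity at a single time.
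\end{abstract}

\section{Introduction}
Consider the Navier--Stokes equations
\begin{equation}\label{NS}
\de_tU+(U\cdot\nabla)U+\nabla P-\nu\Delta U=0,\qquad \nabla\cdot U=0,
\end{equation}
in the pipe $\{r<1\}\times\TT$. Here $r$ is the distance from the axis, $z\in\TT=\RR/2\pi\mathbb Z$, and $0<\nu\le 1/16$. The Poiseuille flow
\[
U_P=r^2e_z,\qquad P=4\nu z,
\]
is a steady solution. A reflection and a Galilean transformation turn it into the familiar profile $1-r^2$.

We write $U=U_P+u$, where $u=u^re_r+u^ze_z$ is axisymmetric and the pressure perturbation is periodic. At the wall we impose the Navier-slip condition $u^r=\de_ru^z=0$, the analogue of the condition used for the plane channel in \cite{DL,LLY}. The flux of $u$ is then conserved, and we normalize it to zero. The function $\zeta=(\de_zu^r-\de_ru^z)/r$ solves a scalar problem on a periodic strip:
\begin{equation}\label{eq}
\left\{
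\begin{array}{l}
\de_t\zeta+r^2\de_z\zeta-\nu\Delta_5\zeta=-u\cdot\nabla\zeta,\\[2pt]
\Delta_5\phi=\zeta,\qquad u^r=r\phi_z,\qquad u^z=-2\phi-r\phi_r,\\[2pt]
\zeta=\phi=0\ \text{ at } r=1,\qquad \zeta|_{t=0}=\zin,
\end{array}
\right.
\end{equation}
where $\Delta_5=\de_r^2+\frac3r\de_r+\de_z^2$. It is classical that every $\zin\in L^\infty$ gives a unique global solution, which is smooth for $t>0$; see \cite{UY,Abe}. With $\norm{\cdot}$ denoting the $L^2$ norm in the pipe, this solution satisfies
\begin{equation}\label{apriori}
\norm{\zeta(t)}_{L^\infty}\le\norm{\zin}_{L^\infty},\qquad
\norm{\zeta(t)}^2+2\nu\int_0^t\norm{\nabla\zeta}^2\le\norm{\zin}^2 .
\end{equation}
Thus every perturbation decays on the time scale $\nu^{-1}$. The question is how much sooner its non-shear part $\zeta_{\neq}=\zeta-\frac1{2\pi}\int_\TT\zeta\di z$ disappears. The first subsection below gives an upper bound for this time at every amplitude. The second shows that the bound is attained and draws the consequences for the threshold problem.

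\subsection{Enhanced dissipation at every amplitude}
For the linearized problem, the non-shear modes decay at the rate $\nu^{1/2}$ \cite{CWZ,CZG}. The same rate holds for the plane flow $(y^2,0)$ \cite{CZEW,DZ,DL}. It is dictated by the critical point of the profile: elsewhere the local rate is $\nu^{1/3}$, see \cite{He}. Our first result describes how the nonlinearity changes these rates.

\begin{theorem}\label{thm upper}
Let $\eps>0$ and $\norm{\zin}_{L^\infty}\le\eps$, and set
\[
T_\eps(r)=\nu^{-1/3}(r+\nu^{1/4})^{-2/3}+\eps^2\nu^{-1}\log^4(e+1/\eps).
\]
Then $\int_0^\infty\Vert T_\eps^{-1/2}\zeta_{\neq}(t)\Vert^2\di t\le C\norm{\zin}^2$ for an absolute constant $C$. In particular, if $\eps\le\nu^{1/4}|\log\nu|^{-2}$, then
\begin{equation}\label{ED}
\nu^{1/4}\norm{\zeta_{\neq}}_{L^2_tL^2}\le C\norm{\zin}.
\end{equation}
\end{theorem}

Estimate \eqref{ED} is enhanced dissipation at the linear rate, in the time-integrated form used in \cite{BVW,MZ}. When $\eps\gg\nu^{1/3}$, the nonlinear time $\eps^{-1}$ is shorter than all the linear decay times, so one cannot expect the solution to follow the linearized flow. We make no such comparison.

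Instead, we construct curves which are close to the streamlines of $U_P$ and which fluid particles cross at speed $\eps^2$, up to logarithms, although the radial velocity has size $\eps$. These curves are the level sets of a function $\sigma$ that solves an integral equation at each fixed time. In the coordinates attached to $\sigma$, the nonlinearity is small enough for a velocity averaging argument in the spirit of \cite{GLPS}. Coordinates that move with the waves are familiar from Lagrangian-mean theory \cite{AM}. The construction of $\sigma$ from a merely bounded vorticity appears to be new.

\subsection{Transition threshold and exponential decay}
The threshold problem asks for the smallest exponent $\beta$ such that enhanced dissipation survives all perturbations of size $\nu^\beta$ in a given norm. For $(y^2,0)$ on $\TT\times\RR$, Coti Zelati, Elgindi and Widmayer \cite{CZEW} obtained the exponent $\frac34+$, and Del Zotto \cite{DZ} lowered it to $\frac23+$ for $L^2$ vorticity. Later work reached $\frac23$ in a weighted space \cite{LZZ} and then $\frac58$ \cite{Zh}. In a channel with Navier-slip walls, Ding and Lin \cite{DL} obtained $\frac34$, and Li, Luo and Yang \cite{LLY} recently reached $\frac13$ for $H^3$ vorticity.

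The value $\frac13$ is also the best Sobolev exponent known for the Couette flow \cite{MZ,WZ} and the Kolmogorov flow \cite{CJWZ}, and it is expected in \cite{CJWZ,LLY} to be optimal for the estimates proved there. To our knowledge, smaller exponents have so far required Gevrey regularity, as in \cite{BMV}. For the pipe with a no-slip wall and fully three-dimensional perturbations, which is a different problem, see \cite{CWZ,Pipe}.

Theorem \ref{thm upper} gives the exponent $\frac14$. Our second result shows that this cannot be improved.

\begin{theorem}\label{thm lower}
There is an absolute constant $c>0$ with the following property. For every $0<\eps\le1$ there is a smooth nonzero datum with $\norm{\zin}_{L^\infty}\le\eps$ such that
\[
\norm{\zeta_{\neq}(t)}\ge c\norm{\zin}\qquad\text{for }\ 0\le t\le c\,(\nu^{-1/2}+\eps^2\nu^{-1}).
\]
\end{theorem}

Combining the two theorems, we obtain for $0<\eps\le 1$
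\begin{equation}\label{law}
c\Big(\frac1{\sqrt\nu}+\frac{\eps^2}{\nu}\Big)\le
\sup_{0<\norm{\zin}_{L^\infty}\le\eps}\frac{\int_0^\infty\norm{\zeta_{\neq}}^2\di t}{\norm{\zin}^2}
\le C\Big(\frac1{\sqrt\nu}+\frac{\eps^2\log^4(e+1/\eps)}{\nu}\Big).
\end{equation}
So \eqref{ED} fails as soon as $\eps\nu^{-1/4}\to\infty$, and its threshold exponent is exactly $\frac14$.

The obstruction is a vortex ring of thickness $\eps$, analogous to the cat's eyes of \cite{LZ}, which viscosity removes in time $\eps^2/\nu$. This time equals the Couette time $\nu^{-1/3}$ when $\eps=\nu^{1/3}$, and the Poiseuille time $\nu^{-1/2}$ when $\eps=\nu^{1/4}$. We prove that the ring persists by using the Hamiltonian. Guo and Luo \cite{GL} used the same conservation law to rule out inviscid damping near Couette flow in unbounded domains.

Our third result passes the exponent $\frac13$ for pointwise exponential decay as well.

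\begin{theorem}\label{thm exp}
There are absolute constants $c,C>0$ such that, if $\nu^{1/4}\le\lambda\le1$ and
\[
\norm{\zin}_{L^\infty}\le c\,(\nu\lambda)^{1/4}|\log\nu|^{-2},
\]
then $\norm{\zeta_{\neq}(t)}\le Ce^{-c\nu t/\lambda^2}\norm{\zin}$ for all $t\ge0$. In particular,
\[
\norm{\zin}_{L^\infty}\le c\,\nu^{5/16}|\log\nu|^{-2}
\quad\Longrightarrow\quad
\norm{\zeta_{\neq}(t)}\le Ce^{-c\nu^{1/2}t}\norm{\zin}.
\]
\end{theorem}

Since $\norm{\zin}_{L^\infty}\le C\norm{u_{\mathrm{in}}}_{H^4}$, Theorems \ref{thm upper} and \ref{thm exp} apply to Sobolev data with the same exponents.

\begin{rmk}
We point out what is not proved. For exponential decay at the full rate $\nu^{1/2}$, we only locate the threshold exponent in $[\frac14,\frac5{16}]$. Sharpness refers to the $L^\infty$ norm of $\zin$, not to high Sobolev norms. The right-hand sides of our estimates contain all of $\zin$, including its mean, whereas those in \cite{DZ,LLY} contain only the non-shear part. Finally, we rely on the maximum principle in \eqref{apriori}. It is not available for the plane flow $(y^2,0)$, and we do not improve the exponent in that case.
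\end{rmk}

\paragraph{Structure of the paper}
Section 2 constructs the coordinates and proves a mixing estimate, from which Theorem \ref{thm upper} follows. Section 3 bounds the coordinates linearly in terms of $\zeta_{\neq}$. Section 4 contains the proofs of Theorems \ref{thm exp} and \ref{thm lower}.

\paragraph{Notation}
We put $s=r^2$ and $\norm{f}^2=\int_\TT\int_0^1|f|^2\di s\di z$, and we write $f=\bar f+f_{\neq}$, where $\bar f$ is the mean in $z$. Axisymmetric functions are also viewed as functions of
\[
X=(y,z)\in Q=\{y\in\RR^4:|y|\le1\}\times\TT,\qquad r=|y|.
\]
From now on $\nabla$ and $\Delta=\Delta_5=4s\de_s^2+8\de_s+\de_z^2$ are the gradient and the Laplacian of $Q$. Equation \eqref{eq} then reads $D_t\zeta=\nu\Delta\zeta$, where
\[
D_t=\de_t+V\cdot\nabla,\qquad V=(\phi_z\,y,\ s+u^z),\qquad \operatorname{div}_QV=2\phi_z .
\]
The flow of $V$ preserves $\di s\di z$, and $D_ts=2s\phi_z$. If $f$ vanishes at the wall, then $\int f\Delta f\di s\di z\le-\norm{\nabla f}^2$. The letters $c,C$ denote absolute positive constants, and $f\approx g$ means $cg\le f\le Cg$.

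\section{Mixing Estimates}
Let $\norm{\zin}_{L^\infty}\le\eps$. Elliptic regularity and \eqref{apriori} give $|\phi|+|\nabla\phi|\le C\eps$. We fix a length $\rho$ such that
\begin{equation}\label{H}
\nu^{1/3}\le\rho\le\rho_0,\qquad \eta:=\frac{\eps\Lambda^2}{\rho}\le\eta_0,\qquad\text{where }\Lambda=|\log\rho|,
\end{equation}
and $\rho_0,\eta_0$ are small absolute constants. We also define
\[
a(r)=\rho+\nu^{1/3}(r+\nu^{1/4})^{-1/3},\qquad \norm{f}_*=\norm{f/a}.
\]
This is the radial length below which we rely on viscosity alone. It satisfies
\begin{equation}\label{a}
|a'|\le\tfrac13,\qquad \nu\le Ca^3(r+a),\qquad \frac{a(r')}{a(r)}\le\Big(\frac{r+r'}{r'}\Big)^{1/2},\qquad a\le2\rho\, r^{-1/3}.
\end{equation}

\begin{theorem}\label{thm coord}
Assume \eqref{H}. For $t>0$ there are a smooth axisymmetric function $\Phi(t,X)$, vanishing at the wall, and a smooth family of diffeomorphisms $z\mapsto\xi(t,z)$ of $\TT$, such that
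\begin{equation}\label{N}
\cN:=|\Phi|+\rho|\nabla\Phi|+\rho^2|\nabla^2\Phi|\le C\eps\Lambda,\qquad |\de_z\xi-1|\le C\eps\Lambda .
\end{equation}
Moreover, $\sigma=se^{2\Phi}$ and $R=\phi_z+D_t\Phi$ satisfy
\begin{equation}\label{drift}
D_t\sigma=2\sigma R,\qquad |R|\le C\eta\rho^2,\qquad |D_t\xi-\sigma|\le C\eta\rho(r+\rho).
\end{equation}
\end{theorem}

By \eqref{N} we have $\sigma_s=e^{2\Phi}(1+r\Phi_r)=1+O(\eta)$ and $|\sqrt\sigma-r|\le C\eta\rho$. Hence $(s,z)\mapsto(\sigma,\xi)$ is a diffeomorphism of the strip, and $\di s\di z=J\di\sigma\di\xi$ with $J=1+O(\eta)$. We denote by $\EE f$ the average of $f$ over the level curves of $\sigma$, that is, its conditional expectation given $\sigma$ for the measure $\di s\di z$. The operator $\EE$ is an orthogonal projection in $L^2$, and it is bounded for $\norm{\cdot}_*$.

\begin{theorem}\label{thm mix}
Assume \eqref{H} and let $0<t_0<t_1$. Let $\theta$ be a classical axisymmetric solution of $D_t\theta-\nu\Delta\theta=S$. Then
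\[
\int_{t_0}^{t_1}\Big(\norm{\theta_{\neq}}_*^2+\norm{\theta-\EE\theta}_*^2\Big)
\le C\int_{t_0}^{t_1}\Big(\norm{\nabla\theta}^2+\Big\Vert\frac{S}{a^2(r+a)}\Big\Vert^2\Big)
+\frac C\nu\Big(\norm{\theta(t_0)}^2+\norm{\theta(t_1)}^2\Big).
\]
\end{theorem}

We first deduce the upper bound.

\begin{proof}[Proof of Theorem \ref{thm upper}]
Take $\rho=\nu^{1/3}+\eta_0^{-1}\eps\log^2(e+1/\eps)$, so that $a^2\approx\nu T_\eps$. If $\rho>\rho_0$, the claim follows from \eqref{apriori} and the Poincar\'e inequality. Otherwise \eqref{H} holds, because $\Lambda\le\log(1/\eps)$. Theorem \ref{thm mix} with $\theta=\zeta$ and $S=0$, together with \eqref{apriori}, gives $\nu\int_{t_0}^{t_1}\norm{\zeta_{\neq}}_*^2\le C\norm{\zin}^2$. Let $t_0\to0$ and $t_1\to\infty$.
\end{proof}

The proof of Theorem \ref{thm coord} requires some kernel bounds. Let $d$ be the distance between $X$ and $X'$ in $Q$. A prime on a function denotes evaluation at $X'$. We set
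\[
p=r+r'+\rho,\qquad q=|r-r'|+\rho,\qquad \cI[k](X)=\int_Qk(X,X')\zeta'\di X'.
\]
Let $G$ be the Dirichlet Green function of $Q$, so that $\phi=\cI[G]$. It is smooth off the diagonal and depends on $z,z'$ only through $z-z'$. It satisfies the standard bounds $|\nabla^jG|\le Cd^{-3-j}$ for $j\le2$, with derivatives in either variable \cite{Kr}.

Fix a smooth function $\vartheta$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put
\[
G_\rho=\vartheta(d/\rho)\,G,\qquad K=G_\rho-\frac1{2\pi}\int_\TT G_\rho\di z'.
\]
The kernel $K$ is smooth, has zero mean in $z'$, and vanishes when $X$ or $X'$ is on the wall.

Suppose that $|k|$ is invariant under simultaneous rotations of $y,y'$ and translations of $z,z'$. We write $[k](r,r')$ for the integral of $|k(X,\cdot)|$ over the hypersurface $\{|y'|=r'\}$. We say that a kernel \emph{has size $B$} if it is dominated by such a $k$ with $[k]\le Br'/(pq)$.

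\begin{lemma}\label{lem kernel}
For $j\le2$, with derivatives in either variable,
\begin{equation}\label{K}
[\nabla^jK]\le C\rho^{-j}r',\qquad [d\,\de_zK]\le Cr',\qquad [\nabla K]\le C\Lambda r'/p .
\end{equation}
On axisymmetric functions, both for the $L^\infty$ norm and for $\norm{\cdot}_*$, an integral operator with a kernel of size $B$ has norm at most $CB\Lambda$. The operators with kernels $\nabla G$ and $\nabla(G-G_\rho)$ have norms at most $C$ and $C\rho$.
\end{lemma}

\begin{proof}
The set $\{X':|y'|=r',\ d\le\delta\}$ has area at most $C\delta\min(\delta,r')^3$, and it is empty if $\delta<|r-r'|$. Summing over dyadic $\delta$, we obtain
\[
[(d+\rho)^{-3}]\le Cr',\qquad [(d+\rho)^{-4}]\le C\Lambda\min(1,r'/q)\le C\Lambda r'/p .
\]
Since $|\nabla^jG_\rho|\le C(d+\rho)^{-3-j}$, since averaging in $z'$ does not increase $[\,\cdot\,]$, and since $\de_zK=\de_zG_\rho$, this proves \eqref{K}.

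The same sum shows that the kernels in the last part of the statement satisfy
\[
[k]\le C\frac{r'}{r+r'}\,\varkappa(r-r'),
\]
where $\varkappa(x)$ is, respectively, $B/(|x|+\rho)$, $\log(e/|x|)$ and $\log(4\rho/|x|)\mathbf 1_{|x|\le2\rho}$. Such a kernel has norm at most $C\norm{\varkappa}_{L^1(-1,1)}$ on $L^\infty$. For $\norm{\cdot}_*$, Young's inequality in $z$ reduces the problem to the kernel $[k]$ on $L^2(a^{-2}r\di r)$. By \eqref{a},
\[
\frac{\sqrt r\,a(r')}{\sqrt{r'}\,a(r)}\,[k]\le C\varkappa(r-r'),
\]
so Young's inequality in $r$ gives the same bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm coord}]
\emph{Step 1: definition of $\Phi$.} We regularize $1/(\mu'-\mu)$ by
\[
m(\mu,\mu')=\frac{\mu'-\mu}{\mathsf D^2},\qquad \mathsf D^2=(\mu'-\mu)^2+\rho^2(\mu+\mu'+\rho^2).
\]
If $\sqrt\mu$ and $\sqrt{\mu'}$ are within $2\rho$ of $r$ and $r'$, then $\mathsf D\approx pq$. In that range, for $j\le3$,
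\begin{equation}\label{m}
|\de^jm|\le C(pq)^{-1-j},\qquad |1-(\mu'-\mu)m|\le C\rho^2/q^2,\qquad (s+s')|\de m|\le\frac{C}{\rho\,pq}.
\end{equation}
At each time we solve
\begin{equation}\label{fixed}
\Phi(X)=\int_QK(X,X')\,m(\sigma,\sigma')\,\zeta'\di X',\qquad\sigma=se^{2\Phi},
\end{equation}
among continuous axisymmetric functions with $|\Phi|\le\rho$. By \eqref{m} and Lemma \ref{lem kernel}, the right-hand side is bounded by $C\eps\Lambda$, and its Lipschitz constant in $L^\infty$ is at most $C\eps\Lambda/\rho\le C\eta$. So there is a unique fixed point. It vanishes at the wall, and by the implicit function theorem it is a smooth function of $t>0$ with values in $C(Q)$. From now on $m$ stands for $m(\sigma,\sigma')$.

\emph{Step 2: spatial derivatives.} The function $H(X,\mu)=\cI[K\,m(\mu,\sigma')]$ is smooth in $(t,X,\mu)$. For $i+j\le2$ put
\[
H_{ij}(X)=\rho^{i}\big(\rho(r+\rho)\big)^j\,(\nabla_X^i\de_\mu^jH)(X,\sigma(X)).
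\]
Since $pq\ge\rho(r+\rho)$, each $H_{ij}$ is the integral of $\zeta$ against a kernel of size $C$. Hence $|H_{ij}|\le C\eps\Lambda$, and $|\sigma H_\mu|\le C\eta$.

The scalar equation $\Phi=H(X,|y|^2e^{2\Phi})$ is therefore nondegenerate, so $\Phi$ is smooth in $(t,X)$. Differentiating it once, we find
\[
(1-2\sigma H_\mu)\nabla\Phi=\nabla_XH+2e^{2\Phi}H_\mu\,y .
\]
Thus $|\nabla\Phi|\le C\eta$, $|\nabla\sigma|\le Cr$ and $\nabla^2\sigma=2\sigma\nabla^2\Phi+O(1)$. Differentiating it twice, we find
\[
|\nabla^2\Phi|\le C\big(|\nabla_X^2H|+r|\nabla_XH_\mu|+r^2|H_{\mu\mu}|+|H_\mu|\big).
\]
Altogether,
\begin{equation}\label{NH}
\cN\le C\sum_{i+j\le2}|H_{ij}|\le C\eps\Lambda .
\end{equation}
In particular $|\nabla^2\sigma|\le C(r+\rho)/\rho$, and \eqref{m} gives
\begin{equation}\label{dm}
|\nabla_{X'}^jm|\le C\rho^{-j}(pq)^{-1},\qquad j\le2 .
\end{equation}

\emph{Step 3: the material derivative.} The identity $D_t\sigma=2\sigma R$ follows from $D_ts=2s\phi_z$. We apply $D_t$ to \eqref{fixed}, substitute
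\[
\de_t\zeta=-\operatorname{div}_Q(V\zeta)+2\phi_z\zeta+\nu\Delta\zeta,
\]
and integrate by parts in $X'$. There are no boundary terms, because $K$ and $\zeta$ vanish at the wall. Using $\de_{z'}K=-\de_zK$, we obtain $R=R_1+\dots+R_6$, where
\begin{align*}
R_1&=\cI\big[\de_z(G-G_\rho)\big],\\
R_2&=\cI\big[\de_zK\,\big(1-(s'-s)m\big)\big],\\
R_3&=\cI\big[\de_zK\,\big(u^z-(u^z)'\big)\,m\big],\\
R_4&=\cI\big[\big(\phi_z\,y\cdot\nabla_yK+\phi_z'\,y'\cdot\nabla_{y'}K+2\phi_z'K\big)m\big],\\
R_5&=\nu\,\cI\big[\Delta_{X'}(Km)\big],\\
R_6&=2\,\cI\big[K\big(\sigma R\,\de_1m+\sigma'R'\,\de_2m\big)\big].
\end{align*}
The essential cancellation is in $R_2$: transport of the kernel by the Poiseuille flow removes the leading part of $\phi_z$.

By Lemma \ref{lem kernel}, $|R_1|\le C\eps\rho$. By \eqref{m} and $|\sigma-s|\le C\rho s$, we have $|1-(s'-s)m|\le C\rho/q$. So the kernel of $R_2$ has size $C\rho\Lambda$.

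Next, $u^z=-2\phi-r\phi_r$ and $|\nabla\phi|\le C\eps$ give $|u^z-(u^z)'|\le C\eps(d+p)$. By \eqref{K}, the kernels of $R_3$ and $R_4$ have size $C\eps\Lambda$. By \eqref{K} and \eqref{dm}, the kernel of $R_5$ has size $C\nu\rho^{-2}\le C\rho$. The kernel of $R_6$ has size $C\rho^{-1}\norm{R}_{L^\infty}$. Therefore
\[
\norm{R}_{L^\infty}\le C\eps\rho\Lambda^2+C\eta\norm{R}_{L^\infty},
\]
which gives $|R|\le C\eta\rho^2$.

\emph{Step 4: the axial coordinate.} A subscript $0$ denotes restriction to the axis, where $D_t=\de_t-2\phi_0\de_z$. Let $\varpi(t,z)=n(t)e^{-2\Phi_0}$, with $n(t)$ chosen so that $\varpi$ has mean $1$. Then $\varpi=1+O(\eps\Lambda)$ and
\[
\de_t\varpi-2\de_z(\phi_0\varpi)=\varpi\,(\dot n/n-2R_0).
\]
The left-hand side has zero mean, so $|\dot n/n|\le C\eta\rho^2$. Define
\[
\xi(t,z)=\int_0^z\varpi(t,z')\di z'+2\int_1^t(\phi_0\varpi)(t',0)\di t' .
\]
The periodic function $\de_t\xi-2\phi_0\varpi$ vanishes at $z=0$, and its derivative is $O(\eta\rho^2)$. Since $|u^z+2\phi_0|\le C\eps r$, we conclude that
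\[
D_t\xi=(\de_t\xi-2\phi_0\varpi)+(s+u^z+2\phi_0)\varpi=\sigma+O(\eta\rho^2+\eps\Lambda r).
\]
This is the last bound in \eqref{drift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm mix}]
\emph{Step 1: cells.} Split $[0,1]$ at points $r_j$ with $a(r_j)\le r_{j+1}-r_j\le2a(r_j)$. Fix $j$. Let $I=(r_j^2,r_{j+1}^2)$ have length $\ell$ and midpoint $\sigma_0$, and let $I'$ be its middle half. On the curved cell $\{\sigma\in I\}$, the function $a$ is comparable to a constant, which we also call $a$. By \eqref{a},
\begin{equation}\label{cell}
\ell\approx a(r+a),\qquad\nu\le Ca^2\ell,\qquad\text{and}\quad r\approx\ell/a\ge ca\ \text{ where }\sigma\in I'.
\end{equation}
In Steps 1--3 we use the variables $(\sigma,\xi)$, and all norms are taken over this cell.

Call $\chi\in C_c^\infty(I')$ a \emph{bump} if $0\le\chi\le C/\ell$, $|\chi'|\le C/\ell^2$ and $\int\chi=1$. The Poincar\'e inequality for radial functions on a disc or an annulus gives, for every bump,
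\begin{equation}\label{poinc}
\Big\Vert f-\int f\chi\di\sigma\Big\Vert_{L^2(I)}\le Ca\,\Vert\de_{\sqrt\sigma}f\Vert_{L^2(I)}.
\end{equation}
Since $\xi$ does not depend on $r$, we have $|\de_{\sqrt\sigma}\theta|\le C|\nabla\theta|$.

Fix a bump $\chi_0$, and let $b(t)$ be the average of $\theta$ with respect to $J\chi_0\di\sigma\di\xi$. Let $\theta_\sharp$ be the sum of the nonzero Fourier modes of $\theta$ in $\xi$ at fixed $\sigma$. Then \eqref{poinc} yields
\begin{equation}\label{sharp}
\norm{\theta-b}\le C\inf_{b_1\in\RR}\norm{\theta-b_1}\le C\norm{\theta_\sharp}+Ca\norm{\nabla\theta}.
\end{equation}

\emph{Step 2: the equation in a cell.} The flow preserves $J\di\sigma\di\xi$. Hence $g=J(\theta-b)$ satisfies, on $I'\times\TT$,
\begin{equation}\label{g}
\de_tg+\sigma\de_\xi g=F_0-J\dot b+\de_\xi F_1+\de_\sigma F_2,
\end{equation}
where
\[
F_0=J\Big(S+\frac{2\nu}r\theta_r\Big),\quad
F_1=(\sigma-D_t\xi)g+\nu J\nabla\xi\cdot\nabla\theta,\quad
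F_2=-(D_t\sigma)g+\nu J\nabla\sigma\cdot\nabla\theta .
\]
By \eqref{drift} and \eqref{cell}, on this set $|\sigma-D_t\xi|\le C\eta\ell$ and $|D_t\sigma|\le C\eta\ell^2$. Also $\nu/r\le Ca\ell$ and $\nu r\le Ca\ell^2$. Extending the $F_i$ by zero outside $I'\times\TT$, we get
\begin{equation}\label{F}
\frac{\norm{F_0}}\ell+\frac{\norm{F_1}}\ell+\frac{\norm{F_2}}{\ell^2}\le CE,\qquad
E:=\eta\norm{\theta-b}+a\norm{\nabla\theta}+\frac{\norm S}\ell .
\end{equation}
By the choice of $b$, we have $\int g\chi_0=0$ at all times. Testing \eqref{g} with $\chi_0$ therefore gives $\Vert J\dot b\Vert\le C\ell E$. We absorb $-J\dot b$ into $F_0$, and \eqref{F} remains true.

\emph{Step 3: averaging.} Extend all functions by zero outside $[t_0,t_1]$, and take the Fourier transform in $(t,\xi)$. Then
\[
i(\tau+k\sigma)\hat g=\hat F_0+ik\hat F_1+\de_\sigma\hat F_2+e^{-i\tau t_0}g_k(t_0)-e^{-i\tau t_1}g_k(t_1),
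\]
where $g_k$ are the Fourier coefficients of $g$ in $\xi$.

Let $k\ne0$. Choose a bump $\chi$ supported where $|\sigma-\sigma_0|\ge\ell/8$, on the side where $k(\sigma-\sigma_0)$ has the sign of $\tau+k\sigma_0$. On its support,
\[
|\tau+k\sigma|\ge|\tau+k\sigma_0|+|k|\ell/8 .
\]
Testing with $\chi/(\tau+k\sigma)$, and using norms in $L^2(I)$, we obtain
\[
\ell^{1/2}\Big|\int\hat g\chi\di\sigma\Big|\le C\Big(\frac{\Vert\hat F_0\Vert}\ell+\frac{\Vert\hat F_1\Vert}\ell+\frac{\Vert\hat F_2\Vert}{\ell^2}
+\frac{\norm{g_k(t_0)}+\norm{g_k(t_1)}}{|\tau+k\sigma_0|+\ell}\Big).
\]
For $k\neq0$, the difference $\hat g-\hat\theta$ is the transform of $(J-1)(\theta-b)$, and $|J-1|\le C\eta$. We apply \eqref{poinc} to $\hat\theta$ with this bump, square, integrate in $\tau$ and sum over $k\ne0$. Since $\norm g\le C\norm\theta$, Plancherel's theorem gives
\[
\int_{t_0}^{t_1}\norm{\theta_\sharp}^2\le C\int_{t_0}^{t_1}E^2+\frac C\ell\big(\norm{\theta(t_0)}^2+\norm{\theta(t_1)}^2\big).
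\]
We insert this in \eqref{sharp} and absorb the term containing $\eta$. Dividing by $a^2$ and using $\nu\le Ca^2\ell$, we arrive at
\begin{equation}\label{onecell}
\int_{t_0}^{t_1}\frac{\norm{\theta-b}^2}{a^2}\le C\int_{t_0}^{t_1}\Big(\norm{\nabla\theta}^2+\frac{\norm S^2}{a^2\ell^2}\Big)
+\frac C\nu\big(\norm{\theta(t_0)}^2+\norm{\theta(t_1)}^2\big).
\end{equation}

\emph{Step 4: summation.} In $L^2(\di s\di z)$ of the curved cell, $\theta-\EE\theta$ is no larger than $\theta-b$. In $L^2$ of the straight cell $\{r_j<r<r_{j+1}\}$, the same is true of $\theta_{\neq}$.

Since $|\sqrt\sigma-r|\le C\eta\rho$, the middle third of the straight cell lies in the curved one. By the Poincar\'e inequality in $r$, the norm of $\theta-b$ on the straight cell is bounded by $C$ times its norm on the curved cell, plus $Ca$ times the norm of $\nabla\theta$ on the straight cell. Summing \eqref{onecell} over $j$ finishes the proof.
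\end{proof}

\section{Additional Estimates}
For exponential decay we need the distortion of the coordinates to decay together with $\zeta_{\neq}$, even though $\bar\zeta$ remains of size $\eps$. This is why we removed the mean from the kernel $K$.

\begin{lemma}\label{lem linear}
Assume \eqref{H}. At every time $t>0$,
\[
\norm{\cN}_*\le C\Lambda\norm{\zeta_{\neq}}_*,\qquad \norm{R}_*\le C\rho\Lambda^2\norm{\zeta_{\neq}}_* .
\]
\end{lemma}

\begin{proof}
Let $m^0=m(\sigma,s')$, which does not depend on $z'$. We have
\[
m-m^0=2s'\Phi'\int_0^1e^{2x\Phi'}\,\de_2m(\sigma,s'e^{2x\Phi'})\di x .
\]
Together with \eqref{m} and \eqref{N}, this gives, for $j\le2$,
\begin{equation}\label{mm0}
|\nabla_{X'}^j(m-m^0)|\le\frac{C\cN'}{\rho^{1+j}pq},\qquad
|\de_1^j(m-m^0)|\le\frac{C|\Phi'|}{\rho\,(pq)^{1+j}} .
\end{equation}

In $H_{ij}$, split $\zeta'=\zeta'_{\neq}+\bar\zeta'$. By Lemma \ref{lem kernel}, the first part has $\norm{\cdot}_*$ norm at most $C\Lambda\norm{\zeta_{\neq}}_*$. In the second part we may replace $m$ by $m-m^0$, because $K$ and its derivatives have zero mean in $z'$. By \eqref{mm0} and $|\bar\zeta|\le\eps$, this part has norm at most $C\eps\Lambda\rho^{-1}\norm\Phi_*\le C\eta\norm{\cN}_*$. The first estimate now follows from \eqref{NH}.

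For $R$, note that Lemma \ref{lem kernel} gives $\norm{\nabla\phi_{\neq}}_*\le C\norm{\zeta_{\neq}}_*$. The terms $R_4$ and $R_6$ already contain a factor $\phi_z$ or $R$. Bounding $\zeta'$ by $\eps$ in them, we get
\[
\norm{R_4}_*\le C\eps\Lambda^2\norm{\zeta_{\neq}}_*,\qquad\norm{R_6}_*\le C\eta\norm R_* .
\]
In $R_1,R_2,R_3,R_5$ we split $\zeta'$ as before. The kernel sizes found in the proof of Theorem \ref{thm coord} show that $\zeta'_{\neq}$ contributes at most $C\rho\Lambda^2\norm{\zeta_{\neq}}_*$. The mean $\bar\zeta'$ contributes nothing to $R_1$.

In the contribution of $\bar\zeta'$ to $R_2,R_3,R_5$, write $m=m^0+(m-m^0)$. By \eqref{K}, \eqref{mm0} and $|s'-s|\le pq$, the terms containing $m-m^0$ are integrals of $\cN'|\bar\zeta'|$ against kernels of size $C\Lambda$. They are bounded by
\[
C\eps\Lambda^2\norm\cN_*\le C\eta\rho\Lambda\norm{\zeta_{\neq}}_* .
\]
With $m^0$ in place of $m$, the integrands of $R_2$ and $R_5$ have zero mean in $z'$. What remains of $R_3$ is, after an integration by parts in $z'$,
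\[
-\int_Q(u^z_{\neq})'\,\de_zK\,m^0\bar\zeta'\di X'
=\int_Q\big(2\phi_z'K+r'(\de_r\phi_{\neq})'\,\de_zK\big)m^0\bar\zeta'\di X' .
\]
Its norm is at most $C\eps\Lambda^2\norm{\nabla\phi_{\neq}}_*$. Adding these bounds and absorbing $R_6$ proves the second estimate.
\end{proof}

\section{Nonlinear Transition Threshold}
We begin with exponential decay. We compare $\zeta$ with a smooth profile which relaxes towards the averages of $\zeta$ over the curves $\{\sigma=\text{const}\}$, as in the nudging method \cite{AOT}. The curves are labelled by the area they enclose, as in \cite{Na}.

\begin{proof}[Proof of Theorem \ref{thm exp}]
By \eqref{apriori} and the Poincar\'e inequality, we may assume that $\nu$ is small and that $t\ge1$. Put
\[
\rho=(\nu\lambda)^{1/4},\qquad\gamma=\nu/\lambda^2 .
\]
Then $\nu^{5/16}\le\rho\le\nu^{1/4}\le\lambda$, $\Lambda\approx|\log\nu|$ and $a\le2\lambda$. The smallness hypothesis gives \eqref{H}, with $\eta$ as small as we wish.

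\emph{Step 1: the area label.} Let $2\pi A(t,\mu)$ be the area of $\{\sigma<\mu\}$, and let $\hat\sigma=A(t,\sigma)$. Integrating along the curve $\{\sigma=\mu\}$, we have
\[
A=\frac1{2\pi}\int s\di z,\qquad A_\mu=\frac1{2\pi}\int\frac{\mathrm dz}{\sigma_s},\qquad A_{\mu\mu}=-\frac1{2\pi}\int\frac{\sigma_{ss}}{\sigma_s^3}\di z .
\]
Set $w=1+r/\rho$ and $\cM=\cN+\EE\cN$. Differentiating $\sigma=se^{2\Phi}$ gives
\[
|\sigma_s-1|+\Big|\frac{|\nabla\sigma|^2}{4s}-1\Big|\le Cw\cN,\qquad s|\sigma_{ss}|+|\Delta\sigma-8|\le Cw^2\cN .
\]
By the chain rule,
\begin{equation}\label{hat}
|\hat\sigma-s|\le Cs\cM,\qquad\big||\nabla\hat\sigma|^2-4\hat\sigma\big|\le Csw\cM,\qquad|\Delta\hat\sigma-8|\le Cw^2\cM .
\end{equation}
The flow preserves area, so $\frac{\mathrm d}{\mathrm dt}\int f(\sigma)=\int f'(\sigma)D_t\sigma$ for every smooth $f$. This means that $A_t=-A_\mu\EE D_t\sigma$. Hence
\begin{equation}\label{Dhat}
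D_t\hat\sigma=2\sigma A_\mu\,(R-\EE R).
\end{equation}

\emph{Step 2: the profile.} Define $\Theta$ by $\Theta(t,\hat\sigma)=\EE\zeta$, and regard $\Theta(t,s)$ as a radial function on the unit ball of $\RR^4$. It is smooth, vanishes at the wall and satisfies $|\Theta|\le\eps$. Let $h(t,s)$ solve
\[
\de_th=\nu\Delta h+\gamma(\Theta-h),\qquad h|_{s=1}=0,\qquad h|_{t=1}=0 .
\]
By Duhamel's formula,
\[
h(t)=\lambda^{-2}\int_0^{\nu(t-1)}e^{-\tau/\lambda^2}e^{\tau\Delta}\Theta(t-\tau/\nu)\di\tau .
\]
For $f$ vanishing at the wall, the Dirichlet heat semigroup satisfies \cite[Chapter 3]{Lu}
\[
\Vert\nabla e^{\tau\Delta}f\Vert_{L^\infty}\le C\tau^{-1/2}\norm f_{L^\infty},\qquad
\Vert\Delta e^{\tau\Delta}f\Vert_{L^\infty}\le C\min\big\{\tau^{-1}\norm f_{L^\infty},\,\tau^{-3/4}\norm f_{C^{1/2}}\big\}.
\]
Since $V$ is bounded, parabolic regularity at scale $\nu$ gives $|\nabla\zeta|\le C\eps/\nu$ for $t\ge1$. Together with $|\de_r\sigma_s|\le C/\rho$, this gives $\norm\Theta_{C^{1/2}}\le C\eps/\nu$. Therefore $|\nabla h|\le C\eps/\lambda$ and $|\Delta h|\le C\eps\Lambda/\lambda^2$. As $\Delta h=4s^{-1}(s^2h_s)_s$, we obtain
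\begin{equation}\label{h}
r|h_s|\le C\eps/\lambda,\qquad|h_s|+s|h_{ss}|\le C\eps\Lambda/\lambda^2 .
\end{equation}

Let $W=\zeta-h(t,\hat\sigma)$. By \eqref{hat} and \eqref{h}, $|h(t,\hat\sigma)-h(t,s)|\le C\eps\lambda^{-1}r\cM$. By Lemma \ref{lem linear}, this difference is at most $C\eta\norm{\zeta_{\neq}}_*$ in the norm $\norm\cdot_*$. It is also at most $C\eta\norm{\zeta_{\neq}}$ in $L^2$, since $ra\le2\rho$ and $a\ge\rho$. It follows that
\begin{equation}\label{compare}
\norm{\zeta_{\neq}}_*\le2\norm{W_{\neq}}_*,\qquad\norm{\zeta_{\neq}}\le2\norm W .
\end{equation}

\emph{Step 3: the equation for $W$.} The function $W$ vanishes at the wall, equals $\zeta$ at $t=1$, and solves
\[
D_tW-\nu\Delta W+\gamma\,\EE W=S_1+S_2,
\]
where, with $h$ evaluated at $\hat\sigma$,
\[
S_1=-h_s\,D_t\hat\sigma,\qquad
S_2=\nu h_{ss}\big(|\nabla\hat\sigma|^2-4\hat\sigma\big)+\nu h_s(\Delta\hat\sigma-8).
\]
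By \eqref{Dhat} and \eqref{h}, we have $\EE S_1=0$ and $|S_1|\le C\eps\lambda^{-1}r(|R|+\EE|R|)$. We now use Lemma \ref{lem linear}, the bound $ra^2\le4\rho^2$ and the relation $\rho^4=\nu\lambda$. They give
\begin{gather}
\Big|\int S_1W\Big|=\Big|\int S_1(W-\EE W)\Big|
\le C\frac{\eps\rho^2}\lambda\norm R_*\norm{W-\EE W}_*
\le C\eta\nu\norm{\zeta_{\neq}}_*\norm{W-\EE W}_*,\label{S1a}\\
\Big\Vert\frac{S_1}{a^2(r+a)}\Big\Vert\le\frac{C\eps}{\lambda\rho}\norm R_*\le C\eta\norm{\zeta_{\neq}}_* .\label{S1b}
\end{gather}
By \eqref{h}, $w|h_s|+s|h_{ss}|\le C\eps\Lambda/(\lambda\rho)$. Since $wa\le C$, \eqref{hat} and Lemma \ref{lem linear} yield
\begin{equation}\label{S2}
\norm{S_2}\le C\nu\frac{\eps\Lambda}{\lambda\rho}\norm{w\cM}\le C\eta\frac\nu\lambda\norm{\zeta_{\neq}}_* .
\end{equation}

\emph{Step 4: conclusion.} Let $\kappa>0$ be a small absolute constant. Put $\alpha(t)=e^{\kappa\gamma(t-1)}$ and $\theta=\alpha W$. Then $D_t\theta-\nu\Delta\theta=S$, with
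\[
S=\alpha(S_1+S_2)-\gamma\,\EE\theta+\kappa\gamma\theta .
\]
For $t_1>1$ define the finite quantities
\[
\cX=\int_1^{t_1}\big(\alpha^2\norm{\zeta_{\neq}}_*^2+\norm{\theta-\EE\theta}_*^2\big),\qquad
\cY=\int_1^{t_1}\big(\norm{\nabla\theta}^2+\lambda^{-2}\norm{\EE\theta}^2\big)+\nu^{-1}\norm{\theta(t_1)}^2 .
\]
Since $a\le2\lambda$, we have $\lambda^{-2}\int_1^{t_1}\norm\theta^2\le4\cX+\cY$. Moreover, \eqref{a} gives $a^{-2}(r+a)^{-1}\le C\lambda/\nu$. Theorem \ref{thm mix}, together with \eqref{compare}, \eqref{S1b} and \eqref{S2}, implies
\[
\cX\le C\cY+C(\eta^2+\kappa^2)\cX+C\nu^{-1}\norm{\zin}^2 .
\]
The energy estimate for $\theta$, together with \eqref{S1a} and \eqref{S2}, implies
\[
\cY\le\nu^{-1}\norm{\zin}^2+C(\eta+\kappa)(\cX+\cY).
\]
For small $\eta$ and $\kappa$, these two inequalities give $\nu\cY\le C\norm{\zin}^2$. Thus $\norm{W(t_1)}\le Ce^{-\kappa\gamma t_1}\norm{\zin}$, and \eqref{compare} completes the proof.
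\end{proof}

It remains to show that both times in \eqref{law} occur.

\begin{proof}[Proof of Theorem \ref{thm lower}]
It suffices to give one datum for each of the two times. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\int\chi=1$.

\emph{Step 1: the time $\nu^{-1/2}$.} Let $\varphi=\chi(\nu^{-1/2}s-2)\cos z$ and $\zin=\min(\eps,\nu^{1/2})\varphi$. Then
\[
\frac{\mathrm d}{\mathrm dt}\int\zeta\varphi\di s\di z
=\int\zeta\,\big((s+u^z)\varphi_z+2s\phi_z\varphi_s+4\nu s\varphi_{ss}+\nu\varphi_{zz}\big)\di s\di z .
\]
The bracket is $O(\nu^{1/2})$ and is supported in $\{s\le3\nu^{1/2}\}$. So the right-hand side is at most $C\nu^{1/2}\norm{\zin}\norm\varphi$ in absolute value. As $\bar\varphi=0$, we get $\norm{\zeta_{\neq}(t)}\ge\frac12\norm{\zin}$ for $t\le c\nu^{-1/2}$.

\emph{Step 2: an almost conserved quantity.} Let $\delta=c_0\eps$, with $c_0\le1/4$ to be chosen. Take $v=-\zeta$ with
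\[
v|_{t=0}=\frac\eps2\,\chi\Big(\frac{s-1/2}{\delta}\Big)(1+\cos z).
\]
By the maximum principle, $0\le v\le\eps$. The stream function $\psi=2s\phi$ satisfies $D_ts=\psi_z$ and $u^z=-\psi_s$. It solves
\[
-2\psi_{ss}-\frac{\psi_{zz}}{2s}=v,\qquad\psi|_{s=0,1}=0 .
\]
With all integrals taken in $\di s\di z$, put
\[
M=\int v,\qquad\cV=\int(s-\tfrac12)^2v,\qquad\cE=\int v\psi,\qquad M_0=M(0)=\pi\eps\delta .
\]
For smooth $f(s)\ge0$, integration by parts gives
\[
\int f\Delta v=\int4sf''v+4\int_\TT\big(f(1)v_s|_{s=1}-f(0)v|_{s=0}\big)\di z\le\int4sf''v .
\]
Taking $f=1$ shows that $M\le M_0$. Next, $u\cdot\nabla\psi=0$ and $\int v\psi_z=0$, so transport contributes the same amount $2\int sv\psi_z$ to $\dot\cE$ and to $\dot\cV$. Viscosity contributes $2\nu\int\psi\Delta v=-4\nu\int sv^2$ to $\dot\cE$, and at most $8\nu M$ to $\dot\cV$. Hence
\begin{equation}\label{ham}
\frac{\mathrm d}{\mathrm dt}(\cE-\cV)\ge-12\nu M_0 .
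\end{equation}

\emph{Step 3: the time $\eps^2/\nu$.} Let $g_k$ be the Dirichlet Green function of $-2\de_s^2+k^2/(2s)$ on $(0,1)$. By the maximum principle,
\[
0<g_k\le g_0=\tfrac12\min(s,s')\big(1-\max(s,s')\big)\le\tfrac18 .
\]
In terms of the Fourier coefficients $v_k$ in $z$, we have $\cE=\sum_k\cE_k$, where
\[
\cE_k=2\pi\iint g_k(s,s')\,v_k(s)\overline{v_k(s')}\di s\di s'\ge0 .
\]
Write $\cE_{\neq}=\cE-\cE_0$. At all times $\cE_0\le M_0^2/(16\pi)$. Initially,
\[
\cE_0\ge(1-2\delta)^2\frac{M_0^2}{16\pi},\qquad\cE_{\neq}\ge c_1M_0^2,\qquad\cV\le\delta^2M_0=\frac{c_0}{\pi}M_0^2 .
\]
Here $c_1>0$ is absolute, because $v_{\pm1}=v_0/2$ initially and $g_1$ is bounded below on $[\frac14,\frac34]^2$. If $c_0$ is small compared with $c_1$, then \eqref{ham} gives
\begin{equation}\label{trap}
\cE_{\neq}(t)-\cV(t)\ge\frac{c_1}2M_0^2\qquad\text{for }t\le\frac{c_1M_0}{48\nu}.
\end{equation}

On the other hand, Minkowski's inequality gives
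\[
\cE_{\neq}\le\frac18\Big(\int_0^1\norm{v_{\neq}(s,\cdot)}_{L^2(\TT)}\di s\Big)^2 .
\]
By Cauchy--Schwarz, the part of this integral over $|s-\frac12|\le\eps$ is at most $(2\eps)^{1/2}\norm{v_{\neq}}$. For the remaining part we use $\norm{v_{\neq}(s,\cdot)}^2_{L^2(\TT)}\le\eps\int_\TT v\di z$, and Cauchy--Schwarz bounds it by $(2\cV)^{1/2}$. Thus
\[
\cE_{\neq}\le\frac\eps2\norm{v_{\neq}}^2+\frac12\cV .
\]
Comparing with \eqref{trap}, we find $\eps\norm{v_{\neq}}^2\ge c_1M_0^2$. Finally, $\norm{\zin}^2\le\eps M_0$ and $M_0=\pi c_0\eps^2$. Therefore $\norm{\zeta_{\neq}(t)}^2\ge\pi c_0c_1\norm{\zin}^2$ for $t\le c\,\eps^2/\nu$.
\end{proof}

\end{document}
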